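\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\title{A free-boundary problem for concrete carbonation:\\
The exact $\sqrt t$-law and its corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the one-dimensional model of Aiki and Muntean for a
carbonation front $x=s(t)$ in concrete. For boundary data that settle
at a Henry equilibrium, the front is known to lie between two multiples
of $\sqrt t$ at large times.

We prove that $s(t)/\sqrt t$ converges if and only if a weighted time
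average of the boundary data converges, and we compute the limit. The
data may oscillate, vanish at times or stay out of equilibrium, and the
exchange and reaction laws may be nonlinear. When the limit is
positive, the rescaled velocity and concentrations converge too. For
the linear Henry law and a reaction of any order $p\ge1$, we expand
$s(t)$ with a remainder which, for constant or periodic data, has the
optimal order $O(t^{-1/2})$. Finally, we prove that the solution
starting from an empty carbonated zone is unique.
\end{abstract}

\noindent{\bf Key words.} Free-boundary problem, concrete carbonation,
$\sqrt t$-law, asymptotic expansion, obstacle problem

\noindent{\bf AMS subject classifications.} 35R35, 35B40, 35C20, 80A22

\section{Introduction}

\subsection{Background}
Carbon dioxide from the air diffuses into concrete, dissolves in the
pore water and consumes the alkaline compounds that protect the steel
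reinforcement. The reaction is concentrated on a thin front, and
forecasts of service life rest on the empirical rule that its depth is
a constant times $\sqrt t$. A full justification of this rule should
show that the constant exists, say how it depends on the material and
the exposure, and give the size of the error. We do this for the model
studied by Aiki and Muntean in \cite{AM09,AM10,AM11,AM13}.

\subsection{The one-phase carbonation scenario}
Let $u$ and $v$ be the concentrations of CO$_2$ in air and in water in
the carbonated zone $Q_s=\{(t,x):t>0,\ 0<x<s(t)\}$. Problem P reads
\begin{align}
&u_t-\kappa_1u_{xx}=\phi(\gamma v-u),\quad
 v_t-\kappa_2v_{xx}=-\phi(\gamma v-u) &&\text{in }Q_s,\\
&u=g(t),\quad v=h(t) &&\text{at }x=0,\\
&s'=\psi(u),\quad -\kappa_1u_x=s'(1+u),\quad -\kappa_2v_x=s'v
 &&\text{at }x=s(t),\label{fb}\\
&s=s_0,\quad u=u_0,\quad v=v_0 &&\text{at }t=0,
\end{align}
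with positive constants $\kappa_1,\kappa_2,\gamma$. The standard choice
of the exchange and reaction laws is
\begin{equation}\label{std}
\phi(r)=\beta r,\qquad \psi(r)=\alpha r^p,\qquad \alpha,\beta>0,\quad p\ge1.
\end{equation}

For \eqref{std} and constant data $g=\gamma h>0$, an upper bound of
order $\sqrt t$ is proved in \cite{AM10}, and the main theorem of
\cite{AM11} is the lower bound $s(t)\ge c\sqrt t$. The strongest result
that we know is \cite{AM13}. It gives
$c\sqrt t\le s(t)\le C\sqrt{t+1}$ for increasing $\phi$ with
$r\phi(r)\ge C_\phi|r|^{1+q}$, provided that $\inf g>0$ and that
$g-g_*,\,h-h_*\in W^{1,1}(0,\infty)$ for some constants
$g_*=\gamma h_*>0$. Zurek \cite{Z} proved analogous bounds for a finite
volume scheme. These results leave open the following question.

\smallskip
{\em When does $s(t)/\sqrt t$ converge, to which limit, and how fast?}
\smallskip

For classical scalar Stefan problems, convergence to a self-similar
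solution is proved in \cite{BHMS,HRR} by comparing free boundaries. No
such comparison principle is known for P. Formal asymptotics for scalar
problems with a kinetic condition were developed by Evans and King
\cite{EK00,EK03}, and for carbonation in \cite{EFM}.

In Section \ref{large} we show that the limit exists exactly when
$\kappa_1g+\kappa_2h$ has a time average, and that it is the constant
of Neumann's solution of an effective Stefan problem. In Section
\ref{corr} we determine, under \eqref{std}, all terms of $s(t)$ down to
the order at which the initial data are felt. Section \ref{front}
answers the uniqueness question for $s_0=0$ raised in \cite{AM11}.

Our first tool is a second primitive of the total mass. It is a variant
of the Baiocchi--Duvaut transformation \cite{Du}, and its value at
$x=0$ is the moment used in \cite{AM10,AM11}. It satisfies a perturbed
obstacle problem, for which comparison is available. Rescaled obstacle
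problems were used for the large-time behavior of Stefan problems in
\cite{QV}. The second tool is a family of barriers that travel with the
unknown front and contain the boundary layer in which $u\ne\gamma v$.
They turn information on $s$ into information on $s'$.

\section{Large-time behavior of the free boundary}\label{large}

We use the weak solutions of \cite{AM11}. Put $\bar u(t,y)=u(t,s(t)y)$,
$\bar v(t,y)=v(t,s(t)y)$ and $\cX=\{\zeta\in H^1(0,1):\zeta(0)=0\}$, and
let $(\cdot,\cdot)$ be the inner product of $L^2(0,1)$.

\begin{definition}
A triplet $\{s,u,v\}$ is a weak solution on $I=[t_0,T]$ if
$s\in W^{1,\infty}(I)$ is positive, $\bar u$ and $\bar v$ are bounded
and belong to $W^{1,2}(I;\cX^*)$, $\bar u-g,\bar v-h\in L^2(I;\cX)$,
$s'=\psi(\bar u(\cdot,1))$, and for a.e.\ $t$ and all $\zeta\in\cX$
\begin{equation}\label{weak}
\begin{aligned}
\langle\bar u_t,\zeta\rangle+\frac{\kappa_1}{s^2}(\bar u_y,\zeta_y)
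+\frac{s'}s(1+\bar u(t,1))\zeta(1)
&=\Big(\frac{s'}sy\bar u_y+\phi(\gamma\bar v-\bar u),\zeta\Big),\\
\langle\bar v_t,\zeta\rangle+\frac{\kappa_2}{s^2}(\bar v_y,\zeta_y)
+\frac{s'}s\bar v(t,1)\zeta(1)
&=\Big(\frac{s'}sy\bar v_y-\phi(\gamma\bar v-\bar u),\zeta\Big).
\end{aligned}
\end{equation}
A solution of P is a weak solution on every $[0,T]$ that takes the
initial values and satisfies $0\le u,\gamma v\le M$ on $Q_s$ for some
constant $M$.
\end{definition}

Our assumptions are the following.

(A1) $\phi:\mathbb R\to\mathbb R$ and $\psi:[0,\infty)\to\mathbb R$ are
locally Lipschitz and nondecreasing, and each vanishes exactly at $0$.

(A2) $g,h\in W^{1,2}_{loc}([0,\infty))\cap L^\infty(0,\infty)$ and $g,h\ge0$.

(A3) $s_0>0$, $u_0,v_0\in L^\infty(0,s_0)$ and $u_0,v_0\ge0$.

\noindent
Under \eqref{std}, (A2) and (A3), P has exactly one solution
\cite[Theorem 2.2 and Lemma 2.5]{AM11}; see \cite{AM13} for existence
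with nonlinear $\phi$. Our results apply to every solution.

Define
\[
K=\kappa_1+\frac{\kappa_2}\gamma,\qquad
D=\frac{\gamma\kappa_1+\kappa_2}{\gamma+1},\qquad
k=\frac1{\kappa_1}+\frac\gamma{\kappa_2},\qquad
\kappa_0=\min\{\kappa_1,\kappa_2\}.
\]
For $A\ge0$, let $\sigma=\sigma(A)\ge0$ and Neumann's profile $W$ be
given by
\begin{equation}\label{neu}
W(z)=\frac\sigma2\int_z^\sigma e^{(\sigma^2-y^2)/(4D)}\,dy,\qquad W(0)=A.
\end{equation}
The map $A\mapsto\sigma(A)$ is an increasing bijection of $[0,\infty)$,
and $DW''+\frac z2W'=0$, $W(\sigma)=0$, $W'(\sigma)=-\sigma/2$. Finally,
let $A_-$ and $A_+$ be the lower and upper limits, as $t\to\infty$, of
\[
\frac1t\int_0^t(\kappa_1g+\kappa_2h)\,d\tau .
\]
Our first main result is as follows.

\begin{theorem}\label{main1}
Assume (A1)--(A3) and let $\{s,u,v\}$ be a solution of P.
\begin{enumerate}
\item[(a)] We have
\[
\sigma(A_-)\le\liminf_{t\to\infty}\frac{s(t)}{\sqrt t}
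\le\limsup_{t\to\infty}\frac{s(t)}{\sqrt t}\le\sigma(A_+).
\]
There is $c>0$ with $s(t)\ge c\sqrt t$ for all $t\ge0$ if and only if
$A_->0$.
\item[(b)] Let $A\ge0$. Then $s(t)/\sqrt t\to\sigma(A)$ if and only if
$A_-=A_+=A$.
\item[(c)] If $A_-=A_+=A>0$, then $2\sqrt t\,s'(t)\to\sigma(A)$ and, for
$0<\eta<\sigma(A)$,
\begin{equation}\label{prof}
\sup_{\eta\sqrt t\le x\le s(t)}
\Big(\big|Ku-W(x/\sqrt t)\big|+\big|K\gamma v-W(x/\sqrt t)\big|\Big)\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

We prepare the proof with four lemmas. Throughout, we write
\begin{gather*}
u_1=u,\qquad u_2=\gamma v,\qquad \rho=u_2-u_1,\qquad \xi=s(t)-x,\\
m=u+v,\qquad w=\kappa_1u+\kappa_2v,\qquad b(t)=w(t,s(t)),
\end{gather*}
and $\Phi(r)=\int_0^r\phi$. Note that $w-Dm$ is a constant multiple of
$\rho$.

\begin{lemma}
For $t>0$, $s$ is $C^1$, the $u_i$ are continuous for $0\le x\le s(t)$
and solve the equations classically in $Q_s$, and the $\partial_xu_i$
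are continuous for $0<x\le s(t)$.
\end{lemma}

\begin{proof}
The right-hand sides are bounded Lipschitz functions of $(u,v)$, and
$g,h$ are continuous. Away from the front the claim therefore follows
from the $L^q$ and Schauder theory of the heat equation
\cite[Chapter IV]{LSU}.

Near the front, use the variables $(t,\xi)$ and multiply $u_i$ by a
cut-off. The product solves a heat equation on $\xi>0$ with bounded
Neumann data and a source bounded by $C(1+|\partial_\xi u_i|)\in L^2$.
It is the sum of a single-layer potential, which is continuous and has
bounded gradient, and a volume potential, which is continuous and has
gradient in $L^6$. So $s'$ and the Neumann data are continuous, and with
a smaller cut-off the source lies in $L^6$. Both potentials then have
gradients that are continuous up to $\xi=0$.
\end{proof}

\begin{lemma}\label{mp}
Let $Y_1,Y_2$ be continuous on a compact region
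$\{T_0\le t\le T_1,\ x_-(t)\le x\le x_+(t)\}$, where $x_-<x_+$ are
continuous. Suppose that off the parabolic boundary
\[
\partial_tY_i-\kappa_i\partial_x^2Y_i\le c_i(t,x)(Y_{3-i}-Y_i),
\qquad c_i\ge0 .
\]
Then the maximum of $\max\{Y_1,Y_2\}$ is attained on the parabolic
boundary.
\end{lemma}

\begin{proof}
Subtract $\epsilon t$ from both functions to make the inequalities
strict. At a maximum over $(i,t,x)$ off the parabolic boundary, the left
side is nonnegative and the right side is nonpositive, which is
impossible. Let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lemZ}
Let $Z(t,x)=\int_x^{s(t)}(y-x)(1+m(t,y))\,dy$ for $x\le s(t)$, and let
$Z=0$ for $x>s(t)$. For $t\ge1$,
\begin{gather}
Z_t=(w-b)\one_{x<s},\qquad Z_{xx}=(1+m)\one_{x<s},\qquad
\tfrac12\xi_+^2\le Z\le C\xi_+^2,\label{Z}\\
Z(t,0)=Z(1,0)+\int_1^t(\kappa_1g+\kappa_2h-b)\,d\tau .\label{Z0}
\end{gather}
Moreover, $0\le s(t_2)-s(t_1)\le C\sqrt{t_2-t_1}$ for $1\le t_1\le t_2$.
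\end{lemma}

\begin{proof}
Since $m_t=w_{xx}$, integration by parts gives
\begin{equation}\label{Zt}
Z_t=w(t,x)-w(t,s)+(s-x)\big[s'(1+m)+w_x\big](t,s),
\end{equation}
and the bracket vanishes by \eqref{fb}. The rest of \eqref{Z} and
\eqref{Z0} is immediate. Finally,
$\frac12(s(t_2)-s(t_1))^2\le Z(t_2,s(t_1))-Z(t_1,s(t_1))\le KM(t_2-t_1)$.
\end{proof}

\begin{lemma}\label{lemb}
We have $\int_1^Tb\,dt=o(T)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
For every $\epsilon>0$,
$\int_1^Tu(t,s)\,dt\le\epsilon T+Ms(T)/\psi(\epsilon)$. As
$s(T)=O(\sqrt T)$, this integral is $o(T)$.

To treat $v$, let $L$ be a Lipschitz constant of $\phi$ on $[-M,M]$ and
put $f=\phi(\rho)$. Then $f\ge-Lu$, so $|f|\le f+2Lu$. Fix $0<l<s(1)$ and
take $\zeta(\xi)=(l-\xi)_+^n$, with $n\ge3$ so large that
$\kappa_1\zeta''\ge(2L+1)\zeta$. By \eqref{fb},
\begin{align*}
\frac d{dt}\int u\zeta\,dx&=-s'\zeta(0)+s'\!\int u\zeta'dx
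 +\kappa_1\zeta'(0)u(t,s)+\int(\kappa_1u\zeta''+f\zeta)\,dx,\\
\frac d{dt}\int v\zeta\,dx&=s'\!\int v\zeta'dx
 +\kappa_2\zeta'(0)v(t,s)+\int(\kappa_2v\zeta''-f\zeta)\,dx .
\end{align*}
The first identity yields $\int_1^T\!\int(u+|f|)\zeta=o(T)$. As a
continuous function of $(u,v,\xi)$ on a compact set, $(u+|f|)\zeta$
vanishes only where $v\zeta''$ does. Hence
$v\zeta''\le\epsilon+C_\epsilon(u+|f|)\zeta$, and
$\int_1^T\!\int v\zeta''=o(T)$. The second identity now gives
$\int_1^Tv(t,s)\,dt=o(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} (a) and (b)}
For $\Lambda\to\infty$ consider
\begin{equation}\label{scale}
\Lambda^{-1}s(\Lambda^2t),\qquad u_i(\Lambda^2t,\Lambda x),\qquad
\Lambda^{-2}Z(\Lambda^2t,\Lambda x).
\end{equation}
This scaling replaces $\phi$ by $\Lambda^2\phi$ and $\psi$ by
$\Lambda\psi$, and it preserves the two flux conditions. We keep the
names $s,u_i,Z$ for the rescaled functions. By Lemma \ref{lemZ}, every
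sequence $\Lambda\to\infty$ has a subsequence along which $s$ and $Z$
converge locally uniformly. The limits satisfy $s_\infty(0)=0$,
$Z_\infty(0,\cdot)=0$ and $\{Z_\infty>0\}=\{x<s_\infty\}$, and
$\partial_tZ_\infty$ and $\partial_x^2Z_\infty$ are bounded.

Let $\zeta$ be a cut-off supported in $Q_{s_\infty}$. Testing the
equations for $u_1,u_2$ with $\zeta^2u_1$, $\zeta^2u_2/\gamma$ gives
\[
\iint\zeta^2\big(u_{1x}^2+u_{2x}^2+\Lambda^2\rho\phi(\rho)\big)\le C.
\]
Next take a smaller cut-off, test with $\zeta^2u_{1t}$,
$\zeta^2u_{2t}/\gamma$, and use $\Phi(r)\le r\phi(r)$. We obtain
\[
\iint\zeta^2(u_{1t}^2+u_{2t}^2)
+\sup_t\int\zeta^2\big(u_{1x}^2+u_{2x}^2+\Lambda^2\Phi(\rho)\big)\le C .
\]
Thus the $u_i$ are locally equicontinuous in $Q_{s_\infty}$, and
$\rho\to0$ there. By \eqref{Z},
$Z_t-DZ_{xx}=(-D+w-Dm-b)\one_{x<s}$. Lemma \ref{lemb} and \eqref{Z0}
therefore give
\begin{equation}\label{obst}
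\partial_tZ_\infty-D\partial_x^2Z_\infty=-D\one_{Z_\infty>0}
\quad(t,x>0),\qquad A_-t\le Z_\infty(t,0)\le A_+t .
\end{equation}

The same equation, with boundary value $At$, is solved by
\[
Z^{(A)}(t,x)=\one_{x<\sigma\sqrt t}\int_x^{\sigma\sqrt t}(y-x)
\big(1+W(y/\sqrt t)/D\big)\,dy,\qquad\sigma=\sigma(A).
\]
The right-hand side in \eqref{obst} is a nonincreasing function of the
unknown. Testing the difference of two equations with the positive part
of the difference of the solutions, we get
$Z^{(A_-)}\le Z_\infty\le Z^{(A_+)}$. Hence
$\sigma(A_-)\le s_\infty(1)\le\sigma(A_+)$. This proves the inequalities
in (a) and the ``if'' parts of (a) and (b). Conversely, $s\ge c\sqrt t$
implies $A_-\ge c^2/2$, by \eqref{Z} and \eqref{Z0}.

Suppose that $s(t)/\sqrt t\to\sigma(A)$. Then $Z_\infty-Z^{(A)}$ solves
the heat equation for $t,x>0$ and vanishes for $x>\sigma(A)\sqrt t$. It
is analytic in $x$, so it vanishes identically. Thus $Z_\infty(1,0)=A$
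for every subsequence, and $A_-=A_+=A$ by \eqref{Z0} and Lemma
\ref{lemb}. \qed

\subsection{Proof of Theorem \ref{main1} (c)}
Now $Z_\infty=Z^{(A)}$. Since $Z_{xx}=1+m$ and $\rho\to0$, the rescaled
$u_i$ tend to $W(x/\sqrt t)/K$ locally uniformly in
$0<x<\sigma\sqrt t$. Near the front we use the rescaled variables
$(t,\xi)$ on
\[
\mathcal R=[1-\eta^2,1]\times[0,\eta],\qquad
\Gamma=\mathcal R\cap\big(\{t=1-\eta^2\}\cup\{\xi=\eta\}\big),
\]
with $\eta$ small. The heat operators become
$\partial_t+s'\partial_\xi-\kappa_i\partial_\xi^2$, and
$\kappa_1\partial_\xi u_1=s'(1+u_1)$, $\kappa_2\partial_\xi u_2=s'u_2$
at $\xi=0$.

{\em Step 1: the barriers.} Given $\tilde a>0$, let $\varrho(\xi)>0$
solve $\varrho'=-\Lambda\sqrt{2k\Phi(\varrho)}$, with $\varrho(0)$ chosen
so that $\varrho'(0)=-K\tilde a/\kappa_1$. Then
$\varrho''=\Lambda^2k\phi(\varrho)$. So $\varrho$ is decreasing and
convex, $\varrho'$ is concave, and $\varrho(0)\to0$ as
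$\Lambda\to\infty$ for bounded $\tilde a$. The pair
\[
E_1=-\frac{\kappa_2}{\gamma K}\varrho,\qquad E_2=\frac{\kappa_1}K\varrho
\]
satisfies $E_2-E_1=\varrho$, $-\kappa_1E_1''=\Lambda^2\phi(\varrho)$,
$\kappa_2E_2''=\gamma\Lambda^2\phi(\varrho)$,
$\kappa_1E_1'(0)=\kappa_2\tilde a/\gamma$ and $E_2'(0)=-\tilde a$. Put
\[
q^\pm=a\xi\pm c\big[\kappa_0(1-t)-\xi^2\big],\qquad a,c>0.
\]
The pair $q^\pm+E_i$ satisfies the $i$th equation with the residual
\begin{equation}\label{res}
\pm c(2\kappa_i-\kappa_0)+s'(q^\pm_\xi+E_i').
\end{equation}

{\em Step 2: comparison from above.} Suppose that $a>2c\eta$ and that
$q^+-u_i$ is bounded below on $\Gamma$ by a positive constant for large
$\Lambda$. We claim that
\begin{equation}\label{up}
\limsup_{\Lambda\to\infty}s'(1)\le Ka .
\end{equation}
Take $\tilde a=a+\Lambda^{-2}$. Clearly $q^+_\xi+E_1'>0$. The concave
function $q^+_\xi+E_2'$ equals $-\Lambda^{-2}$ at $\xi=0$ and is at
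least $a-2c\eta-\varrho(0)/\eta>0$ at $\xi=\eta$. As
$0\le s'\le\Lambda\psi(M)$, the residual \eqref{res} is positive for
large $\Lambda$.

Lemma \ref{mp} thus applies to $Y_i=u_i-q^+-E_i$. These functions are
negative on $\Gamma$, while $Y_1(1,0)>0$. Their maximum is therefore
attained at a point $(t_*,0)$, where $\partial_\xi Y_i\le0$. Since
$\partial_\xi Y_2(t_*,0)\ge\Lambda^{-2}$, we have $i=1$, and so
$s'(t_*)\le K\tilde a$. Also, $Y_1(1,0)\le Y_1(t_*,0)$ gives
$u_1(1,0)\le u_1(t_*,0)$, whence $s'(1)\le s'(t_*)$. This proves
\eqref{up}. We also record that
\begin{equation}\label{near}
u_i(1,\xi)\le a\xi+\varrho(0)+u_1(t_*,0)\quad(0\le\xi\le\eta),\qquad
\psi(u_1(t_*,0))\le K\tilde a/\Lambda .
\end{equation}

{\em Step 3: the profiles.} Fix a small $\eta$. Choose $c$, and then
$a>2c\eta$, so large that $q^+\ge M+1$ on $\Gamma$. In the original
variables, Step 2 gives $s'(t)=O(t^{-1/2})$ and
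$u_i\le C\xi/\sqrt t+o(1)$. Together with the interior convergence, this
proves \eqref{prof}. Under \eqref{std} we have
$\varrho(0)=O(\Lambda^{-1})$, and \eqref{near} gives
\begin{equation}\label{start}
0\le u_i(t,x)\le C\big(t^{-1/(2p)}+\xi/\sqrt t\big)
\qquad(t\ge1,\ 0\le x\le s(t)).
\end{equation}

{\em Step 4: the velocity.} Return to the rescaled variables and put
$a_*=\sigma/(2K)$. By Step 3 there are $C_0,C_1$, independent of small
$\eta$, such that $s'\le C_0$ and $|u_i-a_*\xi|\le C_1\eta^2$ on
$\mathcal R$ for large $\Lambda$. Fix $c$ with
\[
c\kappa_0\ge\max\{C_1+1,\ C_0(2+Ka_*/\kappa_1)\},
\]
put $C_2=c+C_1+1$, and take $a=a_*\pm C_2\eta$ in $q^\pm$. Then
$\pm(q^\pm-u_i)\ge\eta^2$ on $\Gamma$. For small $\eta$, \eqref{up} gives
$\limsup s'(1)\le\sigma/2+KC_2\eta$.

For $q^-$ take $\tilde a=a-\eta$. If $c\eta\le1$, then
$q^-_\xi+E_i'\le2+Ka_*/\kappa_1$, so \eqref{res} is nonpositive. The
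functions $Y_i=q^-+E_i-u_i$ are at most $-\eta^2+o(1)$ on $\Gamma$, while
$Y_1(1,0)=o(1)$. Their maximum is again attained at a point $(t_*,0)$.
There $\partial_\xi Y_2=\eta-s'u_2/\kappa_2=\eta-o(1)>0$, so $i=1$ and
$s'(t_*)(1+o(1))\ge K\tilde a$. From $Y_1(1,0)\le Y_1(t_*,0)$ we get
$s'(1)\ge s'(t_*)$. Hence $\liminf s'(1)\ge\sigma/2-K(C_2+1)\eta$. Let
$\eta\to0$. \qed

\section{Corrections to the $\sqrt t$-law}\label{corr}

In this section we assume \eqref{std} and put
\[
\theta=\frac1{2p},\qquad
\cM=\Big\{n\theta+\frac{n'}2:n,n'=0,1,2,\dots\Big\},\qquad
\mu_0=\sqrt{\beta k},\qquad \ell=\frac{\kappa_2}{\gamma\kappa_1\mu_0}.
\]
Let $F_\nu$ solve $DF''+\frac z2F'=(1-\nu)F$, $F(0)=0$, $F'(0)=1$. Since
$D(e^{z^2/4D}F')'=(1-\nu)e^{z^2/4D}F$, both $F_\nu$ and $F_\nu'$ are
positive on $(0,\infty)$ when $\nu\le1$. Our second main result is as
follows.

\begin{theorem}\label{main2}
Assume \eqref{std}, (A2) and (A3). Suppose that for some $A>0$ and
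$0\le\lambda<1$
\[
R(t):=\int_0^t(\kappa_1g+\kappa_2h-A)\,d\tau=O(t^\lambda)
\qquad\text{as }t\to\infty .
\]
Then, with $\sigma=\sigma(A)$,
\begin{equation}\label{exp}
s(t)=\sigma\sqrt t+\sum_{\nu\in\cM,\ 0<\nu<1}\sigma_\nu t^{1/2-\nu}
+\sigma_*\frac{\log t}{\sqrt t}+O(t^{\lambda-1/2}).
\end{equation}
The coefficients depend only on
$A,\kappa_1,\kappa_2,\alpha,\beta,\gamma,p$ and are given by a finite
recursion. The first correction is negative:
\begin{equation}\label{first}
\sigma_\theta=-\frac K\alpha-\ell\quad\text{if }p=1,\qquad
\sigma_\theta=-K\Big(\frac\sigma{2\alpha}\Big)^{1/p}
\frac{F_\theta'(\sigma)}{(1-\theta)F_\theta(\sigma)}\quad\text{if }p>1.
\end{equation}
\end{theorem}

Constant data, periodic data and the data of \cite{AM13} all have
$\lambda=0$. The remainder $O(t^{-1/2})$ cannot be replaced by
$o(t^{-1/2})$ in any expansion that is independent of the initial data.
Indeed, for constant data $s(t+1)$ is also a front, and
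$s(t+1)-s(t)\sim\sigma/(2\sqrt t)$ by Theorem \ref{main1}(c).

The proof uses three lemmas. The first constructs an approximate
solution. The second passes from the concentrations at the front to its
position. The third passes back and gains a factor $t^{-\theta}$.

All estimates below concern large $t$ and bounded $z=x/\sqrt t$. Fix
$\varepsilon\in(0,\theta)$ with $\cM\cap(1,1+\varepsilon]=\emptyset$. With
$\beta_1=\beta$ and $\beta_2=\beta\gamma$, the pair $(u_1,u_2)$ is
annihilated by
\[
(\cL Y)_i=\partial_tY_i-\kappa_i\partial_x^2Y_i-\beta_i(Y_{3-i}-Y_i).
\]
For $c\ge0$ put
\[
e_1(c)=-\frac{\beta}{\mu(c+\kappa_1\mu)},\qquad
e_2(c)=\frac{\beta\gamma}{\mu(c+\kappa_2\mu)},
\]
where $\mu=\mu_c>0$ is the unique number for which $e_2-e_1=1$. Then the
pair $e_i(c)e^{-\mu_c(ct-x)}$ is annihilated by $\cL$. These quantities
are smooth in $c$. At $c=0$ we recover $\mu_0$, with
$e_1(0)=-\kappa_2/(\gamma K)$ and $e_2(0)=\kappa_1/K$.

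For a pair $U=(U_1,U_2)$ and a curve $X(t)$ we write
\[
\hat m=U_1+\frac{U_2}\gamma,\qquad
\hat w=\kappa_1U_1+\frac{\kappa_2}\gamma U_2,\qquad
\cF[X]=\big[X'(1+\hat m)+\hat w_x\big](t,X(t)).
\]

\begin{lemma}\label{app}
There are smooth functions $S(t)$, $U_i(t,x)$, $J_i(t,\xi)$ and
$V_i(t,\xi)=U_i(t,S-\xi)+J_i(t,\xi)$, depending only on $A$ and the
parameters, with the following properties.
\begin{enumerate}
\item[(a)] Up to a multiple of $t^{-1/2}$, $S$ is a sum of the form
displayed in \eqref{exp}, without remainder, and \eqref{first} holds.
\item[(b)] $U_i=W(z)/K+O(t^{-\theta})$, $U_2-U_1=O(t^{-1})$,
$\cL U=O(t^{-3})$ and $\hat w(t,0)=A$. These estimates may be
differentiated in $x$, each derivative gaining a factor $t^{-1/2}$.
\item[(c)] $\cF[S]=O(t^{-3/2-\varepsilon})$, and at $\xi=0$
\begin{align*}
V_1&=(S'/\alpha)^{1/p}+O(t^{-1-\varepsilon}),&
\kappa_1V_1+\kappa_2V_2/\gamma&=\hat w(t,S),\\
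\kappa_1\partial_\xi V_1&=S'(1+V_1)+O(t^{-3/2}),&
\kappa_2\partial_\xi V_2&=S'V_2+O(t^{-3/2}).
\end{align*}
\item[(d)] $J_i,\partial_\xi V_i=O(t^{-1/2})$ and
$\partial_tJ_i=O(t^{-3/2})$. With $\xi=s(t)-x\ge0$,
\[
\cL V=(s'-S')\partial_\xi V+O\big(t^{-2}+t^{-3/2}e^{-\mu_0\xi/2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a curve, and let $H$ solve $H_t=DH_{xx}$ with $H-A$ odd in
$x$. Write $L_i=\partial_t-\kappa_i\partial_x^2$ and set
\[
KU_1=H-\frac{(D-\kappa_1)(D-\kappa_2)}{\beta(1+\gamma)}\,t\,\partial_x^4H,
\qquad U_2=U_1+\frac1\beta L_1U_1 .
\]
Then $\hat w(t,0)=A$ and $(\cL U)_1=0$, while
$(\cL U)_2=(1+\gamma)(\partial_t-D\partial_x^2)U_1+\beta^{-1}L_1L_2U_1$
is a constant multiple of $L_1L_2(t\partial_x^4H)$. With $e_i$ and $\mu$
evaluated at $c=S'$, put
\[
J_i=j(t)\Big[e_ie^{-\mu\xi}-\frac{\kappa_1e_1+\kappa_2e_2/\gamma}K\Big],
\qquad j=-\frac{\mu}{\beta\gamma K}\,(\kappa_2H_x+S'H)(t,S).
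\]
The second term in the bracket is $O(S')$, and it makes the second
relation at $\xi=0$ in (c) exact. We choose $H$ and $S$ so that the
defect
\[
\mathcal D=\Big(K\big[V_1(t,0)-(S'/\alpha)^{1/p}\big],\ \sqrt t\,\cF[S]\Big)
\]
is $O(t^{-1-\varepsilon})$. Start with $H=W(z)$ and $S=\sigma\sqrt t$,
for which
\begin{equation}\label{D0}
\mathcal D=\Big(-K\big(\tfrac\sigma{2\alpha}\big)^{1/p}t^{-\theta}
-\tfrac{\ell\sigma}2t^{-1/2},\ 0\Big)+O(t^{-1}).
\end{equation}

Let $G_\nu$ be the odd solution of $DG''+\frac z2G'+\nu G=0$ with
$G'(0)=1$, so that $t^{-\nu}G_\nu(z)$ solves the equation for $H$. The
function $N=G_\nu'+zG_\nu/(2D)$ satisfies $DN'=(\frac12-\nu)G_\nu$ and
$(DN'+\frac z2N)'=(1-\nu)N$. Hence $N=F_\nu'$. For $0<\nu\in\cM$, adding
$(c_1t^{-\nu}G_\nu(z),\,c_2t^{1/2-\nu})$ to $(H,S)$ changes $\mathcal D$
by
\[
t^{-\nu}\mathsf M_\nu\binom{c_1}{c_2}+O(t^{-\nu-\theta}),\qquad
\mathsf M_\nu=\begin{pmatrix}G_\nu(\sigma)&-\sigma/2\\
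F_\nu'(\sigma)&\frac12-\nu\end{pmatrix},\qquad
\det\mathsf M_\nu=(1-\nu)F_\nu(\sigma).
\]
Here the main term is the linearization of
$(H,\sqrt t[S'(1+H/D)+H_x])|_{x=S}$ at Neumann's solution. After
finitely many such additions, Taylor's formula expands $\mathcal D$ in
powers $t^{-\nu}$ with $\nu\in\cM$. We can therefore remove the powers
with $\nu<1$ in increasing order. The first step gives \eqref{first}, by
\eqref{D0}, Cramer's rule and $F_{1/2}(z)=z$.

We are left with $\mathcal D=t^{-1}\mathsf r+O(t^{-1-\varepsilon})$ for
some $\mathsf r\in\mathbb R^2$. The determinant has a simple zero at
$\nu=1$, so $(c_1(\nu),c_2(\nu))^T=(1-\nu)\mathsf M_\nu^{-1}\mathsf r$ is
smooth there. Add to $(H,S)$ the derivative in $\nu$, at $\nu=1$, of
$(c_1(\nu)t^{-\nu}G_\nu,\,c_2(\nu)t^{1/2-\nu})$. This changes
$\mathcal D$ by $-t^{-1}\mathsf r+O(t^{-1-\theta}\log t)$ and produces the
logarithm in $S$. Now $\mathcal D=O(t^{-1-\varepsilon})$.

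Properties (a), (b) and (d) follow from the formulas. It remains to
check the flux relations. At $\xi=0$, up to $O(t^{-3/2})$,
\begin{align*}
\kappa_2\partial_\xi V_2-S'V_2&=-(\kappa_2H_x+S'H)/K-\beta\gamma j/\mu=0,\\
\kappa_1\partial_\xi V_1-S'(1+V_1)&=-(\kappa_1H_x+S'H)/K-S'+\beta j/\mu
=-H_x-S'(1+H/D).
\end{align*}
The last expression is $-\cF[S]+O(t^{-3/2})$.
\end{proof}

We measure the accuracy of the approximation by the statement
\[
|u_i(t,x)-V_i(t,0)|\le C\big(t^{-\nu}+\xi/\sqrt t\big)
\qquad(0\le x\le s(t),\ i=1,2).\tag{H$_\nu$}
\]
For $\nu\le1+\varepsilon$, it implies by Lemma \ref{app}(c) that
\begin{equation}\label{bb}
b-\hat w(t,S)=O(t^{-\nu}),\qquad s'-S'=O(t^{-\nu}).
\end{equation}
Put $\omega_\nu(t)=1+\int_1^t\tau^{-\nu}d\tau$. Let $\nu_*=1-\lambda$ if
$\lambda>0$, and $\nu_*=1+\varepsilon$ if $\lambda=0$. Then
$\omega_{\nu_*}(t)$ is comparable to $t^\lambda$.

The key observation is that a bounded modification of $Z$ solves a
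cooperative system exactly. With $a_i=\kappa_i/(\beta\gamma)$, direct
substitution of \eqref{Z} gives
\begin{equation}\label{key}
\big(\cL(Z+a_1u_1,\,Z+a_2u_2)\big)_i=-\kappa_i-b .
\end{equation}
For a curve $X$ put $Z^X=\int_x^X(y-x)(1+\hat m)\,dy$, also for $x>X$, and
$\Sigma^X=-\hat w(t,X)+(X-x)\cF[X]$. The computations behind \eqref{Zt}
and \eqref{key} give
\begin{equation}\label{keyX}
\begin{gathered}
Z^X_t=\hat w+\Sigma^X+O(t^{-2}),\\
\big(\cL(Z^X+a_1U_1,\,Z^X+a_2U_2)\big)_i=-\kappa_i+\Sigma^X+O(t^{-2}).
\end{gathered}
\end{equation}

\begin{lemma}\label{pos}
Let $0<\nu\le\nu_*$ and assume {\rm(H$_\nu$)}. Then
$s-S=O(\omega_\nu(t)/\sqrt t)$. Moreover, $Z-Z^S=O(\omega_\nu(t))$ for $z$
in compact subsets of $[0,\sigma)$.
\end{lemma}

\begin{proof}
We choose $\eta$ small and then $T$ large. Until the last step,
constants are independent of both. For $t\ge T$ put $\tau=t/T$ and
\[
\delta=\eta\,\frac{\omega_\nu(\tau)}\tau,\qquad
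\chi=(t\delta)'=\eta\tau^{-\nu},\qquad X^\pm=S\pm\sqrt t\,\delta .
\]
Since $0<\nu<1+\theta$, we have
\begin{equation}\label{gauge}
\begin{gathered}
\max\{\chi,1/t\}\le\delta\le\eta,\qquad |\delta'|\le\delta/t,\\
\delta^2\le C\eta\chi,\qquad \delta t^{-\theta}\le CT^{-\theta}\chi,\qquad
t^{-\nu}=\chi/(\eta T^\nu).
\end{gathered}
\end{equation}
All points below satisfy $z\le\sigma+2\eta\le4\sigma/3$. There
$1+\hat m\ge\frac12$, and so $Z^X\ge\frac14(x-X)^2$ for $X=X^\pm$.

{\em Step 1: the sign of the source.} Put $E=t^{-\theta}+\delta$. Between
$S$ and $X^\pm$, Lemma \ref{app}(b) and the equation for $W$ give
\[
\hat m=O(E),\qquad \sqrt t\,\hat w_x=-\sigma/2+O(E),\qquad
t\,(S'\hat m_x+\hat w_{xx})=O(E).
\]
As $(\sqrt t\,\delta)'=(\chi-\delta/2)/\sqrt t$, it follows that
$\sqrt t\,\cF[X^\pm]=\pm(\chi-\delta/2)+O(\delta E+t^{-1-\varepsilon})$.
Therefore, by \eqref{gauge},
\begin{equation}\label{sign}
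\pm\big(\Sigma^{X^\pm}+\hat w(t,S)\big)
=\frac z2\delta+(\sigma-z)\chi+O(\delta E+t^{-\nu})\ge\frac\sigma4\chi .
\end{equation}

{\em Step 2: the comparison functions.} Let
$\Pi_i=\pi_0(t)+\pi_1(t)e_i(S')e^{-\mu_{S'}\xi}$, where $\pi_0,\pi_1$ are
determined by $\Pi_i=a_iJ_i$ at $\xi=0$ for $i=1,2$. These coefficients
are $O(t^{-1/2})$, and their derivatives are $O(t^{-3/2})$. Hence
$\cL\Pi=O(t^{-\nu})$, by \eqref{bb}.

The functions $r_i=a_i(u_i-U_i)-\Pi_i$ are bounded, and
$\partial_xr_i=O(t^{-1/2})$ at $x=s$. By (H$_\nu$), \eqref{gauge} and
Young's inequality, for $X=X^\pm$,
\begin{equation}\label{ri}
|r_i|\le C\Big(t^{-\nu}+\frac{\xi+|x-S|}{\sqrt t}\Big)
\le C_1\delta+\frac{\xi^2+(x-X)^2}8 .
\end{equation}
With a constant $C_2\ge C_1$ to be fixed in Step 4, consider
\[
Y_i^\pm=\pm\big(Z-Z^{X^\pm}+r_i\big)-C_2\delta .
\]
The domain is $0\le x\le s$ for $Y^+$ and $0\le x\le\min\{s,X^-\}$ for
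$Y^-$. By \eqref{bb}--\eqref{sign},
$(\cL Y^\pm)_i\le-\sigma\chi/4+Ct^{-\nu}+C_2\delta/t\le0$. We show that
$Y_i^\pm\le0$ by means of Lemma \ref{mp}.

{\em Step 3: the initial time and the fixed boundary.} By the proof of
Theorem \ref{main1}, $Z-Z^S=o(T)$ at $t=T$. Also
$Z^{X^\pm}-Z^S=\int_S^{X^\pm}(y-x)(1+\hat m)\,dy$. On the respective
domains this gives $\pm(Z-Z^{X^\pm})\le-\eta^2T/5$ at $t=T$, so
$Y_i^\pm<0$ there. At $x=0$, \eqref{Z0}, \eqref{bb}, \eqref{keyX} and
\eqref{sign} give
\[
Y_i^\pm(t,0)\le-\frac{\eta^2T}5-\frac\sigma5\int_T^t\chi+|R(t)|+|R(T)|+C .
\]
The last three terms are at most
$C\omega_\nu(t)=C\omega_\nu(T)+C(\eta T^\nu)^{-1}\int_T^t\chi$. Since
$\omega_\nu(T)=o(T)$, we get $Y_i^\pm(t,0)<0$.

{\em Step 4: the moving boundary.} By \eqref{ri} and the quadratic lower
bounds on $Z$ and $Z^X$, we have $Y_i^+\le0$ at $x=s$, and $Y_i^-\le0$ at
$x=X^-$ when $X^-\le s$. Suppose that $Y_i^-$ has its maximum at a point
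with $x=s<X^-$. There
\[
0\le\partial_xY_i^-\le-\tfrac12(X^--s)+Ct^{-1/2}.
\]
Thus $(X^--s)^2\le C/t\le C\delta$, and $Y_i^-\le(C_3-C_2)\delta$ at that
point, with $C_3$ independent of $C_2$. We take $C_2\ge C_3$.

{\em Step 5: conclusion.} We have shown that $Y_i^\pm\le0$. If $s>X^+$, we
evaluate $Y_i^+$ at $x=X^+$ and find $\frac38(s-X^+)^2\le(C_1+C_2)\delta$.
If $s<X^-$, we evaluate $Y_i^-$ at $x=s$ and find
$\frac18(X^--s)^2\le(C_1+C_2)\delta$. Since
$\sqrt\delta\le\sqrt t\,\delta$, in all cases $|s-S|\le C\sqrt t\,\delta$.
For $x\le\min\{s,X^-\}$ we also have $Z^{X^-}-C\le Z\le Z^{X^+}+C$, so
$|Z-Z^S|\le Ct\delta$. With $\eta$ and $T$ now fixed,
$t\delta=O(\omega_\nu(t))$.
\end{proof}

\begin{lemma}\label{gain}
Let $0<\nu\le\min\{\nu_*,1+\varepsilon-\theta\}$. Then {\rm(H$_\nu$)}
implies {\rm(H$_{\nu+\theta}$)}.
\end{lemma}

\begin{proof}
Note that $\nu<1$, so $\omega_\nu(t)=O(t^{1-\nu})$.

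{\em Step 1: interior estimate.} Let $\cL Y=f$ and rescale $(t,x)$ as in
\eqref{scale}. When we test with $\zeta^2Y_i/\beta_i$, the coupling term
has a good sign. So the local energy estimate holds uniformly in
$\Lambda$. Apply it to $\partial_x^nY$, $0\le n\le3$, on nested
rectangles. By Sobolev's inequality, in the rescaled variables,
\[
\sup_{Q'}|Y_{xx}|\le C\sup_Q\Big(|Y|+\sum_{n\le3}|\partial_x^nf|\Big)
\qquad\text{for } Q'\Subset Q .
\]
Let $z$ stay in a compact subset of $(0,\sigma)$. For $Y_i=u_i$ this gives
$\partial_x^2u_i=O(1/t)$ in the original variables. Integrating
$\rho_t+\beta(1+\gamma)\rho=\kappa_2u_{2xx}-\kappa_1u_{1xx}$ over
$[(1-c)t,t]$, with $c$ small, we get $\rho=O(1/t)$.

Next take $Y_i=Z-Z^S+a_i(u_i-U_i)$. It is $O(t^{1-\nu})$ by Lemma
\ref{pos}. By \eqref{bb}--\eqref{keyX} and Lemma \ref{app},
$\partial_x^n\cL Y=O(t^{-\nu-n/2})$. Hence $Y_{xx}=O(t^{-\nu})$, that is,
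$m-\hat m=O(t^{-\nu})$. It follows that $u_i-U_i=O(t^{-\nu})$. Since
$s-S=O(t^{1/2-\nu})$, also
\begin{equation}\label{int}
u_i(t,x)-V_i(t,s-x)=O(t^{-\nu})
\quad\text{for $z$ in compact subsets of }(0,\sigma).
\end{equation}

{\em Step 2: the error near the front.} Now let $Y_i=u_i-V_i$ on the
strip $T_0\le t\le T$, $0\le\xi\le\eta\sqrt t$. Here $\eta$ is small and
$T_0$ is large, with $T_0^{-\theta}\le\eta$. Constants $c,C$ are
independent of $\eta,T_0,T$, and $C_\eta$ may depend on $\eta,T_0$ but
not on $T$. Put
\[
N=\max_{T_0\le t\le T}t^{1/2+\nu}|s'-S'| .
\]
At $\xi=0$, both $u_1$ and $V_1$ are comparable to $t^{-\theta}$, by
Theorem \ref{main1}(c) and Lemma \ref{app}(c). The mean value theorem
gives
\begin{equation}\label{robin}
s'-S'=n(t)Y_1(t,0)+O(t^{\theta-3/2-\varepsilon}),\qquad
ct^{\theta-1/2}\le n(t)\le Ct^{\theta-1/2}.
\end{equation}
The error here is $O(t^{-1/2-\nu})$. By Lemma \ref{app}(c) and (d),
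\begin{gather*}
|\cL Y|\le C(1+N)t^{-1-\nu}+Ct^{-3/2}e^{-\mu_0\xi/2},\\
|\kappa_1\partial_\xi Y_1-(n+s')Y_1|+|\kappa_2\partial_\xi Y_2-s'Y_2|
\le C(1+\eta N)t^{-1/2-\nu}\quad\text{at }\xi=0 .
\end{gather*}

{\em Step 3: a barrier.} Put
\[
B_i=t^{-1/2-\nu}\Big[C_*t^{1/2-\theta}+\xi-\frac{\xi^2}{2\eta\sqrt t}
-e^{-\mu_0\xi/2}+c_*e_i(0)e^{-\mu_0\xi}\Big].
\]
Choose $c_*$ and then $C_*$ large, independently of $\eta$, so that
$B_i\ge t^{-1/2-\nu}(1+\xi/2)$ on the strip and
\[
\kappa_2\partial_\xi B_2\le-t^{-1/2-\nu},\qquad
\kappa_1\partial_\xi B_1-nB_1\le-t^{-1/2-\nu}\qquad\text{at }\xi=0 .
\]
The time derivative at fixed $\xi$ and the drift $s'\partial_\xi B_i$ are
$O(t^{-1-\nu})$, uniformly in $\eta$. The remaining part of $\cL$
annihilates the last term in the bracket. So, for small $\eta$,
\[
(\cL B)_i\ge c\eta^{-1}t^{-1-\nu}+ct^{-1/2-\nu}e^{-\mu_0\xi/2}.
\]

Let $\Theta=C_\eta+C\eta N$ with sufficiently large constants. Then
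$\pm Y-\Theta B$ is a subsolution. It is nonpositive at $t=T_0$ and, by
\eqref{int}, at $\xi=\eta\sqrt t$. Wherever one of its components is
positive at $\xi=0$, the boundary inequalities show that this component
has a positive $\xi$-derivative. Lemma \ref{mp} therefore gives
$|Y_i|\le\Theta B_i$.

Since $B_i(t,0)\le Ct^{-\nu-\theta}$, \eqref{robin} yields
$N\le C_\eta+C\eta N$. For small $\eta$, $N$ and $\Theta$ are thus bounded
independently of $T$. Hence $|Y_i|\le C_\eta(t^{-\nu-\theta}+\xi/\sqrt t)$
for all $t\ge T_0$. As $\partial_\xi V_i=O(t^{-1/2})$, this gives
(H$_{\nu+\theta}$) for $\xi\le\eta\sqrt t$. For larger $\xi$ it holds by
boundedness.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
By \eqref{start} and $V_i(t,0)=O(t^{-\theta})$, (H$_\theta$) holds. Each
(H$_\nu$) implies the statements with smaller exponents. So, by Lemma
\ref{gain}, (H$_\nu$) with $\nu<\nu_*$ implies the statement with
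exponent $\min\{\nu+\theta,1+\varepsilon\}$. After finitely many steps we
reach (H$_{\nu_*}$). Lemma \ref{pos} then gives $s-S=O(t^{\lambda-1/2})$,
and Lemma \ref{app}(a) completes the proof. \qed

\section{Uniqueness of the nucleating front -- The case $s_0=0$}\label{front}

A solution with $s_0=0$ on $[0,T]$ is a triplet with $s(0+)=0$ and
bounded $u,v\ge0$ that is a weak solution on $[t_0,T]$ for every
$t_0\in(0,T)$. Under \eqref{std} and $\min_{[0,T]}g>0$, such a solution is
constructed in the proof of \cite[Theorem 3.1]{AM11} by letting
$s_0\to0$.

\begin{theorem}
Assume (A1), (A2) and $g(0)>0$. Then there is at most one solution with
$s_0=0$ on $[0,T]$. It satisfies $s(t)=\psi(g(0))t+o(t)$ as $t\to0$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(0,1)$ and $U=(\bar u,\bar v)$.
Clearly $s\le Ct$. Testing \eqref{weak} with $s(\bar u-g)$ and
$s(\bar v-h)$ gives
\[
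\frac d{dt}\big(s\|U-(g,h)\|^2\big)+\frac{\kappa_0}s\|U_y\|^2
\le C(1+|g'|+|h'|).
\]
So $\|U_y\|^2/s\in L^1(0,T)$. By the Cauchy--Schwarz inequality,
$\int_0^t|\bar u(\cdot,1)-g|\le\int_0^t\|U_y\|=o(t)$. This proves the
formula for $s$, and hence $ct\le s\le Ct$ on $[0,T]$.

Let $(\tilde s,\tilde U)$ be a second solution, and put
\[
Y=U-\tilde U,\qquad d=s-\tilde s,\qquad
I(t)=\int_0^t\frac{\|Y_y\|^2}\tau\,d\tau,\qquad
N=\frac{\|\tilde U_y\|^2}t\in L^1(0,T).
\]
Then $I$ is finite, $|d'|\le C\|Y_y\|$ and $|d|\le Ct\sqrt I$. Subtract the
equations \eqref{weak} for the two solutions and test with $sY$. Since
$\|Y\|\le\|Y_y\|$, we obtain
\begin{align*}
\frac12\frac d{dt}\big(s\|Y\|^2\big)+\frac{\kappa_0}s\|Y_y\|^2
&\le C\|Y\|\|Y_y\|+C\frac{|d|}{t^2}\|\tilde U_y\|\|Y_y\|\\
&\quad+C\Big(|d'|+\frac{|d|}t\Big)\big(|Y(t,1)|+\|\tilde U_y\|\|Y\|\big).
\end{align*}
The second term on the right is at most $C\sqrt{NI}\,\|Y_y\|/\sqrt t$.
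The third is at most
\[
C\big(\|Y_y\|+\sqrt I\big)\big(\|Y\|^{1/2}\|Y_y\|^{1/2}+\sqrt{tN}\,\|Y\|\big).
\]
Young's inequality gives, for some $c>0$,
\[
\frac d{dt}\big(s\|Y\|^2+cI\big)\le C(1+N)\big(s\|Y\|^2+cI\big).
\]
The quantity in parentheses tends to $0$ as $t\to0$. By Gronwall's lemma,
$Y=0$ and $d=0$.
\end{proof}

The proofs in Sections \ref{large} and \ref{corr} involve only times
$t\ge1$. Their conclusions as $t\to\infty$ therefore hold also for bounded
global solutions with $s_0=0$.

\section*{A practical comment}
Within model P, seasonal exposure affects the long-term depth only through
the yearly mean of $\kappa_1g+\kappa_2h$, up to $O(t^{-1/2})$. The rate
constants $\alpha,\beta$ and the order $p$ do not enter the coefficient of
$\sqrt t$, but they determine the lag behind it. For $p=1$,
\[
s(t)=\sigma\sqrt t-\frac K\alpha-\ell+O\Big(\frac{\log t}{\sqrt t}\Big),
\]
so the lag tends to a material constant. For $p>1$ it grows like
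$t^{(p-1)/(2p)}$. In both cases the ratio $s(t)/\sqrt t$ underestimates
$\sigma$ at large finite times.

\end{document}
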